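\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\bar\mu}
\newcommand{\bL}{\bar L}
\newcommand{\bG}{\bar G}
\newcommand{\bu}{\bar u}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

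\title{Effective dynamics on all time scales:\\ path statistics, exit times and reaction rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the overdamped Langevin dynamics, observed through a nonlinear vector-valued reaction coordinate, and the Langevin dynamics, observed through some of its coordinates. We compare the observed process with the effective Markov dynamics built from conditional expectations. Under a Poincar\'e inequality on the level sets and a bound on the coupling, we prove that multi-time correlations of any order, and the probability of staying in any space-time tube, are reproduced up to an explicit error $\eta$. Exit probabilities, mean exit times and reaction rates are reproduced up to a \emph{relative} error $2\eta$. The number $\eta$ does not depend on the time horizon, on the number of observation times, on the dimensions or on the free energy. The estimates therefore hold on metastable time scales, however high the barriers are. The order of the error is optimal. We also deduce an averaging result for path statistics which is uniform in time.
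\end{abstract}

\section{Introduction}

Molecular systems are commonly simulated with the overdamped Langevin dynamics
\begin{equation}\label{eq:over}
dX_t=-\nabla V(X_t)\,dt+\sqrt{2\beta^{-1}}\,dW_t,
\end{equation}
or with the Langevin dynamics
\begin{equation}\label{eq:lang}
dq_t=p_t\,dt,\qquad dp_t=-\nabla V(q_t)\,dt-\gamma p_t\,dt+\sqrt{2\gamma\beta^{-1}}\,dW_t .
\end{equation}
Here $\beta>0$ is the inverse temperature, $\gamma>0$ is the friction, and $V:\R^n\to\R$ is smooth with $e^{-\beta V}$ integrable. The dimension $n$ is large, and one only follows a reaction coordinate $\theta:\R^n\to\R^d$. The observed process $Z_t$ is not Markov. The effective dynamics $\xi_t$ of Legoll and Leli\`evre~\cite{LL10} is the Markov process obtained by averaging the coefficients of the equation for $Z_t$ under the Gibbs measure, conditionally on $\theta$. When $\theta$ consists of $d$ Cartesian coordinates, $\xi_t$ solves~\eqref{eq:over} or~\eqref{eq:lang} in $\R^d$, with $V$ replaced by the free energy $F$.

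The main use of $\xi_t$ is to predict rare events: how long the system stays in a well of $F$, and how often it goes from one well to another. The law of paths is singled out in~\cite{LL10} as the relevant criterion, and residence times are found there to be accurate in numerical tests. Transition times and time correlations also motivate the pathwise analysis of Legoll, Leli\`evre and Olla~\cite{LLO17}. The question we answer is whether these predictions are correct.

\medskip

The available error bounds are of three kinds.
\begin{itemize}
\item \emph{Time marginals.} The relative entropy between the laws of $Z_t$ and $\xi_t$ is bounded in~\cite{LL10,DLPSS18,HNS20}. For~\eqref{eq:over}, the bound is uniform in time. For~\eqref{eq:lang}, the bound of~\cite{DLPSS18} grows linearly with time. At equilibrium the marginals coincide, whatever the quality of $\theta$.
\item \emph{Trajectories.} For~\eqref{eq:over} and $\theta(x)=x^1$, it is proved in~\cite{LLO17} that
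$$
\EE\Big(\sup_{t\le T}|Z_t-\xi_t|\Big)\le C_T\sqrt\beta\ \frac{\kappa}{\rho},
$$
where $\rho$ is the Poincar\'e constant of the conditional measures and $\kappa$ measures the cross derivatives of $V$. This is extended to nonlinear reaction coordinates in~\cite{LZ19} and to non-reversible diffusions in~\cite{LLS19}. When $F$ is not convex, $C_T$ grows exponentially with $T$, whereas crossing a barrier $\Delta F$ takes a time of order $e^{\beta\Delta F}$.
\item \emph{Rates and eigenvalues.} For reversible dynamics, the effective rates and eigenvalues are upper bounds on the exact ones~\cite{ZHS16}. The error is expressed in~\cite{ZHS16,NKBC21} through the committor or the eigenfunctions of the full system, which are not known.
\end{itemize}

In this work, we obtain a priori estimates on path statistics which involve neither the time horizon nor the free energy. They depend on a single number $\eta$. For Cartesian coordinates,
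\begin{equation}\label{eq:eta_intro}
\eta=\frac{\beta^2\kappa^2}{\rho^2}\quad\text{for~\eqref{eq:over}},\qquad
\eta=17\,\frac{\beta^2\kappa^2}{\rho^2}\Big(1+\frac{\rho+\beta K}{\beta\gamma^2}\Big)\quad\text{for~\eqref{eq:lang}},
\end{equation}
where $\kappa$ is a bound on the cross derivatives and $-K$ is a lower bound on the Hessian of $V$ in the eliminated variables. We show that, at equilibrium,
$$
\Big|\EE\prod_{k=1}^N g_k(Z_{t_k})-\EE\prod_{k=1}^N g_k(\xi_{t_k})\Big|\le\eta
$$
for every $N$, all times $t_k$ and all measurable functions $|g_k|\le1$ (Theorem~\ref{th:path}). We also show that exit probabilities, mean exit times and reaction rates are correct up to a factor $1\pm2\eta$, for arbitrary domains (Theorem~\ref{th:rel}). For~\eqref{eq:over}, these results hold under the assumptions of~\cite{LL10}. For~\eqref{eq:lang}, we know of no earlier bound on the error made on transition rates.

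\medskip

Section~\ref{sec:not} contains the assumptions and the statements. The proof has three ingredients.
\begin{itemize}
\item For~\eqref{eq:over}, the closure error is bounded by Dirichlet forms, see Section~\ref{sec:over}. We use the covariance estimate which underlies~\cite{LL10,LLO17} and the two-scale criteria of~\cite{GOVW09,Lel09}.
\item For~\eqref{eq:lang}, similar bounds follow from hypocoercivity on each level set, see Section~\ref{sec:lang}. We use the modified norm of Dolbeault, Mouhot and Schmeiser~\cite{DMS15}, with the shift by the spectral gap due to Fan, Li and Lu~\cite{FLL26}. The additional point is to control how this norm changes when the observed variables move, without any bound on $F$.
\item A comparison result replaces the Gronwall lemma, see Section~\ref{sec:comp}. It bounds the error by the energy that the effective dynamics dissipates, rather than by the elapsed time, in the spirit of Kato's smooth perturbations~\cite{Kato66}. The functional it relies on decreases at each observation, so that the number of observations plays no role.
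\end{itemize}
The main results are proved in Section~\ref{sec:proof}. Section~\ref{sec:appl} gives an application to averaging and discusses optimality.

\begin{remark}
Our estimates concern laws and do not provide a coupling of the two processes. For~\eqref{eq:lang}, we only treat Cartesian reaction coordinates, and the nonlinear case remains open.
\end{remark}

\section{Notation, assumptions and main results}\label{sec:not}

\subsection{Notation}

The map $\theta:\R^n\to\R^d$ is smooth and onto, and its $d\times n$ Jacobian matrix $\nabla\theta$ is bounded and has rank $d$ everywhere. Let $\nu$ be the probability measure proportional to $e^{-\beta V}dx$. Its image by $\theta$ is written $e^{-\beta F(z)}dz$, and $\nu_z$ is the measure $\nu$ conditioned on the level set $\Sigma_z=\{\theta=z\}$. We set
$$
G=\nabla\theta\,\nabla\theta^T,\quad \bG(z)=\int G\,d\nu_z,\quad
\mathbf n_l=\sum_{m=1}^d(G^{-1})_{lm}\nabla\theta_m,\quad
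\ell_l=\mathbf n_l\cdot\nabla V-\beta^{-1}\dv\mathbf n_l .
$$
The vector $\ell$ is the local mean force. We assume throughout that $F$ and $\bG$ are smooth and that the usual formula $\nabla F(z)=\int\ell\,d\nu_z$ holds, which amounts to differentiating under the integral sign. The fluctuation of the force is
$$
f=\ell-\nabla F\circ\theta,\qquad\text{so that}\quad\int f\,d\nu_z=0 .
$$
We treat two settings at once.

\smallskip\noindent
\textbf{(O)} The process $X_t$ solves~\eqref{eq:over}, $\mu=\nu$, and $Z_t=\theta(X_t)$ takes its values in $E=\R^d$. The effective dynamics~\cite{LL10,LZ19} is
$$
d\xi_t=\big(-\bG\nabla F+\beta^{-1}\dv\bG\big)(\xi_t)\,dt+\sqrt{2\beta^{-1}\bG(\xi_t)}\,dB_t .
$$

\smallskip\noindent
\textbf{(L)} The process $X_t=(q_t,p_t)$ solves~\eqref{eq:lang}, and $\mu$ is the product of $\nu$ and of the centered Gaussian measure with covariance $\beta^{-1}I$. We split $q=(z,y)$ and $p=(v,w)$ in $\R^d\times\R^{n-d}$ and take $\theta(q)=z$, so that $f=\nabla_zV-\nabla F$. We observe $Z_t=(z_t,v_t)$ in $E=\R^{2d}$. The effective dynamics $\xi_t$ solves~\eqref{eq:lang} in $\R^{2d}$ with $F$ in place of $V$, see~\cite{DLPSS18}.

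\smallskip
In both settings, $\bmu$ is the law of $Z_0$ when $X_0\sim\mu$. Unless otherwise stated, $X_0\sim\mu$ and $\xi_0\sim\bmu$. We view $L^2(\bmu)$ as a subspace of $L^2(\mu)$, with norm $\|\cdot\|$ and scalar product $\la\cdot,\cdot\ra$. The orthogonal projection on this subspace is the conditional expectation $P$, and $Q=I-P$. The generators of $X_t$ and $\xi_t$ are $L$ and $\bL$, a star denotes an adjoint, and $\cE(\phi)=-\la\bL\phi,\phi\ra$ is the effective Dirichlet form.

We use the following classical facts. The generator of a reversible diffusion with smooth coefficients on a complete manifold is essentially self-adjoint on $C_c^\infty$~\cite[Section~3.2]{BGL14}. This applies to $\bL$ in (O) because $\bG$ is bounded. The generator of~\eqref{eq:lang} is essentially maximal dissipative on $C_c^\infty$ for any smooth potential~\cite[Proposition~5.5]{HN05}, and its adjoint is obtained by reversing the momenta. Hence $C_c^\infty$ is a core for $L$, $\bL$ and $\bL^\star$, and the processes $X_t$ and $\xi_t$ are non-explosive and stationary. Note also that $P$ maps $C_c^\infty$ into $C_c^\infty(E)$.

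\subsection{Assumptions}

In both settings, we assume a Poincar\'e inequality on the level sets.
\begin{itemize}
\item[\textbf{[H1]}] There is $\rho>0$ such that $\operatorname{Var}_{\nu_z}(u)\le\rho^{-1}\int|\nabla_\Sigma u|^2d\nu_z$ for all $z$ and all smooth $u$, where $\nabla_\Sigma$ is the gradient along $\Sigma_z$.
\end{itemize}
The second assumption defines $\eta$, and depends on the setting.
\begin{itemize}
\item[\textbf{[H2]}] \emph{In (O):} there is $\eta\in(0,1/2)$ such that, for all $z$ and as symmetric matrices,
\begin{equation}\label{eq:H2}
\int\Big(G^{-1}+\frac{\beta^2}{\rho}ff^T\Big)d\nu_z\le(1+\eta)\,\bG(z)^{-1}.
\end{equation}
\emph{In (L):} there are $\kappa>0$ and $K\ge0$ such that $|\nabla_y\nabla_zV|\le\kappa$ in operator norm and $\nabla_y^2V\ge-K$, and the number $\eta$ given by the second formula in~\eqref{eq:eta_intro} is less than $1/2$.
\end{itemize}
If $\theta(z,y)=z$ and $\int|\nabla_y\nabla_zV|^2d\nu_z\le\kappa^2$ for all $z$, then $G=I$ and [H1] gives~\eqref{eq:H2} with $\eta=\beta^2\kappa^2/\rho^2$. The assumptions of~\cite{LL10} are that $d=1$, $m\le|\nabla\theta|\le M$, $|\nabla_\Sigma\ell|\le\kappa$, $|G-\bG\circ\theta|\le\lambda\,\bG\circ\theta$, and a logarithmic Sobolev inequality, which implies [H1]. Since
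$$
\bG\int G^{-1}d\nu_z-1=\int\frac{(G-\bG)^2}{G\,\bG}\,d\nu_z,
$$
they give~\eqref{eq:H2} with $\eta=M^2(\beta^2\kappa^2/\rho^2+\lambda^2/m^2)$.

No quantitative assumption is made on $F$. Adding a smooth function of $\theta$ to $V$ changes the free energy at will, and leaves $\nu_z$, $f$, $G$ and $\eta$ unchanged.

\subsection{Main results}

\begin{theorem}\label{th:path}
Assume {\rm[H1]} and {\rm[H2]}, in setting {\rm(O)} or {\rm(L)}. Let $N\ge1$ and $0\le t_1\le\dots\le t_N$. Let $g_k:E\to[-1,1]$ be measurable, $\phi\in L^2(\mu)$ and $\psi\in L^2(\bmu)$. Then
\begin{multline}\label{eq:path}
\Big|\EE\Big[\phi(X_0)\prod_{k=1}^{N-1}g_k(Z_{t_k})\,\psi(Z_{t_N})\Big]
-\EE\Big[P\phi(\xi_0)\prod_{k=1}^{N-1}g_k(\xi_{t_k})\,\psi(\xi_{t_N})\Big]\Big|\\
\le\big(\eta\,\|P\phi\|+\sqrt{2\eta}\,\|Q\phi\|\big)\,\|\psi\| .
\end{multline}
\end{theorem}

The function $\phi$ can be used to start out of equilibrium. The term $Q\phi$ vanishes when only the observed variables are initially out of equilibrium.

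\begin{corollary}\label{cor:tube}
Under the same assumptions, let $\phi\in L^2(\mu)$ be a probability density, $X_0\sim\phi\,\mu$ and $\xi_0\sim(P\phi)\,\bmu$. For every closed set $\mathcal T\subset[0,\infty)\times E$,
$$
\Big|\PP\big(\forall t\ge0,\ (t,Z_t)\in\mathcal T\big)-\PP\big(\forall t\ge0,\ (t,\xi_t)\in\mathcal T\big)\Big|\le\eta\,\|P\phi\|+\sqrt{2\eta}\,\|Q\phi\| .
$$
In particular, this bounds the uniform distance between the distribution functions of the exit times of $Z$ and $\xi$ from any closed set.
\end{corollary}

\begin{proof}
Paths are continuous and $\mathcal T$ is closed, so only rational times matter. Apply~\eqref{eq:path} to the indicator functions of the sections of $\mathcal T$ at finitely many rational times, and let this set of times increase. For the exit time from $\Omega$, take $\mathcal T=([0,t]\times\Omega)\cup([t,\infty)\times E)$.
\end{proof}

Rare events call for relative errors. Given a closed set $\Omega\subset E$ with $\bmu(\Omega)>0$, let $\tau=\inf\{t\ge0:Z_t\notin\Omega\}$, and let $\PP_\Omega$ and $\EE_\Omega$ denote conditioning on the starting point being in $\Omega$. Given disjoint open sets $A,B\subset E$, let $\cN_T$ be the number of transitions from $A$ to $B$ before time $T$. This is the supremum of the integers $m$ for which there are times $0\le s_1<s_1'<\dots<s_m<s_m'\le T$ with $Z_{s_i}\in A$ and $Z_{s_i'}\in B$. The reaction rate of transition path theory~\cite{EVE06} is
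$$
k_{AB}=\lim_{T\to\infty}\frac{\EE\,\cN_T}{T}\in[0,\infty],
$$
and the limit exists by superadditivity. A bar indicates the same quantities for $\xi$.

\begin{theorem}\label{th:rel}
Assume {\rm[H1]} and {\rm[H2]}, in setting {\rm(O)} or {\rm(L)}. Write $x\approx\bar x$ for the inequalities $(1-2\eta)\bar x\le x\le(1+2\eta)\bar x$ in $[0,\infty]$. Then, for all sets $\Omega$, $A$ and $B$ as above:
\begin{itemize}
\item[\rm(a)] $\PP_\Omega(\tau<t)\approx\PP_\Omega(\bar\tau<t)$ for every $t>0$;
\item[\rm(b)] $\EE_\Omega\,\tau\approx\EE_\Omega\,\bar\tau$;
\item[\rm(c)] $k_{AB}\approx\bar k_{AB}$;
\item[\rm(d)] $\EE\big[\big(\sum_{j=0}^N\phi_j(Z_{t_j})\big)^2\big]\approx\EE\big[\big(\sum_{j=0}^N\phi_j(\xi_{t_j})\big)^2\big]$ for all $N$, all times $t_j$ and all $\phi_j\in L^2(\bmu)$.
\end{itemize}
\end{theorem}

The quantities in (a), (b) and (c) are typically exponentially small or large in $\beta$, so the theorem controls their prefactors. Statement (d) covers the variances of time averages and, with oscillating $\phi_j$, power spectra.

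\begin{remark}
The total variation distance between the laws of the paths admits no small bound that is uniform in time. In the example of Section~\ref{sec:opt}, $Z$ and $\xi$ are ergodic and have different correlations, so their laws on $[0,\infty)$ are mutually singular, however small $\eta$ is.
\end{remark}

We now outline the proof. All statements are invariant under a linear change of time, so \emph{we take $\beta=1$ in Sections~\ref{sec:over} to~\ref{sec:proof}}. In (O), this replaces $V$ by $\beta V$. In (L), it replaces $(V,p,\gamma)$ by $(\beta V,\sqrt\beta\,p,\sqrt\beta\,\gamma)$. The values of $\rho$ and $\eta$ are preserved.

For $u\in C_c^\infty$, the closure error is
$$
Ju=PLu-\bL Pu .
$$
Everything we need about the two models is contained in the next statement.

\begin{proposition}\label{prop:diss}
Under {\rm[H1]} and {\rm[H2]}, there exist a bounded symmetric bilinear form $\cH$ on $L^2(\mu)$ and a map $\cR:C_c^\infty\to[0,\infty)$ with the following properties, where $\cH(u)=\cH(u,u)$. For $u\in L^2(\mu)$, $\phi\in L^2(\bmu)$ and measurable $g:E\to[-1,1]$,
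\begin{equation}\label{eq:D0}
\tfrac12\|Qu\|^2\le\cH(u),\qquad\cH(\phi+gu)\le\cH(u).
\end{equation}
For $u\in C_c^\infty$ and $\phi\in C_c^\infty(E)$,
\begin{align}
\la Ju,\phi\ra^2&\le\eta\,\cR(u)\,\cE(\phi),\label{eq:D1}\\
2\cH(u,Lu)&\le-\cR(u)+\eta\,\cE(Pu).\label{eq:D2}
\end{align}
\end{proposition}

The form $\cH$ measures the unresolved part $Qu$, and $\cR$ is its dissipation. By~\eqref{eq:D2}, the time integral of $\cR$ along the evolution is at most $\eta$ times that of $\cE(Pu)$. By~\eqref{eq:D1}, the accumulated closure error is then of order $\eta$ times the dissipated energy, and this energy is bounded independently of time. By~\eqref{eq:D0}, the argument is not affected by observations made along the way.

\section{Estimates for the overdamped dynamics}\label{sec:over}

\begin{proof}[Proof of Proposition~\ref{prop:diss} in setting {\rm(O)}]
We take $\cH(u)=\|Qu\|^2$ and $\cR(u)=\|\nabla Qu\|^2$. Then~\eqref{eq:D0} holds because $Q(\phi+gu)=g\,Qu$. Here $\cE(\phi)=\int\nabla\phi\cdot\bG\nabla\phi\,d\bmu$.

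Fix $u\in C_c^\infty$ and set $r=Qu=u-(Pu)\circ\theta$. For $\phi\in C_c^\infty(\R^d)$, we have $(\partial_l\phi)\circ\theta=\mathbf n_l\cdot\nabla(\phi\circ\theta)$. Integrating by parts in $\R^n$ and in $\R^d$ respectively,
$$
\int\phi\circ\theta\;(\ell_l\,u-\mathbf n_l\cdot\nabla u)\,d\mu=\int\partial_l\phi\;Pu\,d\bmu=\int\phi\,(\partial_lF\,Pu-\partial_lPu)\,d\bmu .
$$
Therefore $\nabla Pu=P(G^{-1}\nabla\theta\,\nabla u)-P(fu)$. Since $Pf=0$, this reads
\begin{equation}\label{eq:cov}
P(G^{-1}\nabla\theta\,\nabla r)=P(fr).
\end{equation}
Another integration by parts gives
\begin{equation}\label{eq:Jover}
\la Ju,\phi\ra=-\int\nabla\phi\cdot\big(P(\nabla\theta\,\nabla u)-\bG\nabla Pu\big)\,d\bmu=-\int\nabla\phi\cdot P(\nabla\theta\,\nabla r)\,d\bmu .
\end{equation}

Fix $z$ and $\zeta\in\R^d$. The vector field $U=\nabla\theta^T(I-G^{-1}\bG)\zeta$ is normal to $\Sigma_z$, and
$$
P|U|^2=\zeta\cdot\big(\bG\,P(G^{-1})\,\bG-\bG\big)\zeta .
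$$
By~\eqref{eq:cov}, $\zeta\cdot P(\nabla\theta\,\nabla r)=P\big((\bG\zeta\cdot f)\,r\big)+P(U\cdot\nabla r)$. By [H1], the first term is controlled by the tangential part of $\nabla r$. The second term only involves its normal part. The Cauchy--Schwarz inequality and~\eqref{eq:H2} thus yield
$$
\big|\zeta\cdot P(\nabla\theta\,\nabla r)\big|^2\le\Big(\frac1\rho P\big[(\bG\zeta\cdot f)^2\big]+P|U|^2\Big)P|\nabla r|^2\le\eta\,(\zeta\cdot\bG\zeta)\,P|\nabla r|^2 .
$$
Taking $\zeta=\nabla\phi(z)$ and using~\eqref{eq:Jover}, we get~\eqref{eq:D1}. Finally, by~\eqref{eq:Jover} and~\eqref{eq:D1} with $\phi=Pu$,
$$
2\la r,Lu\ra=-2\la\nabla r,\nabla u\ra=-2\cR(u)+2\la Ju,Pu\ra\le-\cR(u)+\eta\,\cE(Pu),
$$
which is~\eqref{eq:D2}.
\end{proof}

\section{Estimates for the Langevin dynamics}\label{sec:lang}

In setting (L), the generator is
$$
L=\cA+w\cdot\nabla_y-\nabla_yV\cdot\nabla_w-\gamma\nabla_v^\star\nabla_v-\gamma\nabla_w^\star\nabla_w,
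$$
where the transport along the observed variables is
$$
\cA=v\cdot\nabla_z-\nabla_zV\cdot\nabla_v=\sum_{l=1}^d\big(\partial_{v_l}^\star\partial_{z_l}-\partial_{z_l}^\star\partial_{v_l}\big).
$$
Here $\cE(\phi)=\gamma\|\nabla_v\phi\|^2$. Only the momenta are damped, so $\|Qu\|^2$ has to be corrected.

\subsection{The corrector}

For fixed $z$, let $D$ be the closure in $L^2(\nu_z)$ of $\nabla_y$ defined on $C_c^\infty$, and set
$$
R=(\rho+D^\star D)^{-1},\qquad R'=(\rho+DD^\star)^{-1},\qquad\Gamma=DR .
$$
These operators depend on $z$, and act on functions of $(z,y,v)$ for fixed $(z,v)$. By the spectral theorem,
\begin{equation}\label{eq:spec}
\|R\|\le\frac1\rho,\qquad\|R'\|\le\frac1\rho,\qquad\|\Gamma\|\le\frac1{2\sqrt\rho},\qquad\|\Gamma D^\star\|\le1,\qquad\Gamma1=0 .
\end{equation}
Moreover, for every $k\in L^2(\nu_z)$ with mean zero,
\begin{equation}\label{eq:boch}
\la k,D^\star\Gamma k\ra\ge\frac12\|k\|^2,\qquad\|\nabla_y\Gamma k\|^2\le\Big(1+\frac K{4\rho}\Big)\|k\|^2 .
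\end{equation}
The first inequality holds because, by [H1], the spectrum of $D^\star D$ on such functions lies in $[\rho,\infty)$. For the second one, the Bochner formula gives $\|\nabla_y^2h\|^2\le\|D^\star Dh\|^2+K\|Dh\|^2$ on the core $C_c^\infty$ of $D^\star D$, hence for $h=Rk$.

The next lemma computes the commutators of $\Gamma$ with $\partial_{z_l}$ and $\partial_{z_l}^\star$. They only involve the cross derivatives $c_l=\nabla_y\partial_{z_l}V$.

\begin{lemma}\label{lem:comm}
For $U\in C_c^\infty(\R^n;\R^{n-d})$ and $k\in C_c^\infty(\R^n)$, we have, in $L^2(\nu)$,
\begin{align}
\la\partial_{z_l}^\star U,\Gamma k\ra-\la U,\Gamma\partial_{z_l}k\ra&=-\la U,\Gamma(c_l\cdot\Gamma k)\ra,\label{eq:C1}\\
\la\partial_{z_l}U,\Gamma k\ra-\la U,\Gamma\partial_{z_l}^\star k\ra&=-\rho\,\la U,R'(c_l\,Rk)\ra.\label{eq:C2}
\end{align}
\end{lemma}

\begin{proof}
We conjugate all operators by $e^{-V/2}$, keeping their names, so as to work with the Lebesgue measure. With $\chi=\partial_{z_l}V$, the operators $D$, $\partial_{z_l}$ and $\partial_{z_l}^\star$ become $\nabla_y+\frac12\nabla_yV$, $\partial_{z_l}+\frac\chi2$ and $-\partial_{z_l}+\frac\chi2$. On the complex space $L^2(dy)\oplus L^2(dy)^{n-d}$, consider the self-adjoint operator $M_z$ and its resolvent
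$$
M_z=\begin{pmatrix}0&D^\star\\D&0\end{pmatrix},\qquad
\cG_z=(M_z-\ii\sqrt\rho)^{-1}=\begin{pmatrix}\ii\sqrt\rho\,R&\Gamma^\star\\\Gamma&\ii\sqrt\rho\,R'\end{pmatrix}.
$$
By [H2], $M_z-M_{z'}$ is a multiplication operator of norm at most $\kappa|z-z'|/2$. The domain of $M_z$ is therefore independent of $z$. By the resolvent identity and dominated convergence, $z\mapsto\cG_z$ is strongly $C^1$, with
$$
\partial_{z_l}\cG=-\frac12\,\cG\begin{pmatrix}0&c_l^T\\c_l&0\end{pmatrix}\cG .
$$
Next, we claim that, between compactly supported test functions,
$$
[\chi,\cG]=\cG\,[M,\chi]\,\cG=\cG\begin{pmatrix}0&-c_l^T\\c_l&0\end{pmatrix}\cG .
$$
Indeed, let $\sigma_j$ be smooth and bounded, with $|\sigma_j'|\le1$ and $\sigma_j(s)=s$ for $|s|\le j$. Multiplication by $\sigma_j(\chi)$ preserves the domain of $M_z$, so the identity holds for $\sigma_j(\chi)$, with $\sigma_j'(\chi)c_l$ in place of $c_l$. As $j\to\infty$, the left-hand side is eventually constant and the right-hand side converges by dominated convergence.

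Combining the two formulas,
$$
\Big[\partial_{z_l}+\frac\chi2,\cG\Big]=-\cG\begin{pmatrix}0&c_l^T\\0&0\end{pmatrix}\cG,\qquad
\Big[-\partial_{z_l}+\frac\chi2,\cG\Big]=\cG\begin{pmatrix}0&0\\c_l&0\end{pmatrix}\cG .
$$
The lower left blocks of these identities are~\eqref{eq:C1} and~\eqref{eq:C2}.
\end{proof}

\subsection{Hypocoercivity of the unresolved part}

\begin{proof}[Proof of Proposition~\ref{prop:diss} in setting {\rm(L)}]
We set
$$
\delta=\frac\kappa\rho,\qquad\Lambda=\frac{\gamma^2+\rho+K}{\rho},\qquad\eps=\frac\gamma{2\Lambda},\qquad\eta_0=\frac{\kappa^2\Lambda}{\rho\gamma^2}.
$$
Then $\eta=17\eta_0$ and $\delta^2\le\eta_0\le1$. The proof has four steps.

\medskip\noindent
\textbf{Step 1: definition of $\cH$ and $\cR$.} Let $\Pi$ be the Gaussian average in $w$. For $u\in L^2(\mu)$, let
$$
r=Qu,\qquad u_0=\Pi u,\qquad r_0=\Pi r=u_0-Pu,\qquad u_1=\Pi(wu)=\Pi(wr).
$$
Note that $r_0$ has mean zero under $\nu_z$ for each $(z,v)$, and that $\Gamma u_0=\Gamma r_0$. We define
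$$
\cH(u)=\|r\|^2-\eps\la u_1,\Gamma u_0\ra,\qquad\cR(u)=\frac\eps8\|r\|^2 .
$$
The form $\cH$ only depends on $r$. It is the integral with respect to $\bmu$ of the same expression computed for fixed $(z,v)$. For fixed $(z,v)$, Bessel's inequality gives $\|r_0\|^2+\|u_1\|^2\le\|r\|^2$, so that, by~\eqref{eq:spec},
$$
\eps\,|\la u_1,\Gamma r_0\ra|\le\frac\eps{4\sqrt\rho}\|r\|^2=\frac{\gamma\sqrt\rho}{8(\gamma^2+\rho+K)}\|r\|^2\le\frac1{16}\|r\|^2 .
$$
The integrand is thus at least $\frac{15}{16}\|r\|^2$. It is multiplied by $g(z,v)^2$ when $u$ is replaced by $\phi+gu$. This proves~\eqref{eq:D0}.

\medskip\noindent
\textbf{Step 2: the closure error.} From now on, $u\in C_c^\infty$. For $\phi\in C_c^\infty(E)$, the formal adjoint of $L$ satisfies $L^\star\phi=\bL^\star\phi+f\cdot\nabla_v\phi$. Since $Pf=0$, we get $\la Ju,\phi\ra=\la r,f\cdot\nabla_v\phi\ra$. By [H1] and [H2], $P(ff^T)\le(\kappa^2/\rho)I$. Hence
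\begin{equation}\label{eq:Jlang}
\la Ju,\phi\ra^2\le\frac{\kappa^2}\rho\|r\|^2\|\nabla_v\phi\|^2=16\eta_0\,\cR(u)\,\cE(\phi),
\end{equation}
which implies~\eqref{eq:D1}. Let $Y^2=\|\nabla_vr\|^2+\|\nabla_wr\|^2$ and $S=\|\nabla_vPu\|$. As $P$ commutes with $\nabla_v$, we have $\la u,Lu\ra=-\gamma(Y^2+S^2)$. Also $\la Pu,Lu\ra=-\gamma S^2+\la Ju,Pu\ra$. Subtracting and using~\eqref{eq:Jlang},
\begin{equation}\label{eq:energy}
2\la r,Lu\ra\le-2\gamma Y^2+\frac{2\kappa}{\sqrt\rho}\|r\|\,S .
\end{equation}

\medskip\noindent
\textbf{Step 3: the derivative of the correction.} We estimate
$$
I=\la(Lu)_1,\Gamma u_0\ra+\la u_1,\Gamma(Lu)_0\ra .
$$
Let $u_2=\Pi\nabla_w^2u$. Gaussian integration by parts gives $u_1=\Pi\nabla_wu$ and
\begin{align*}
(Lu)_0&=(\cA-\gamma\nabla_v^\star\nabla_v)u_0-D^\star u_1,\\
(Lu)_1&=(\cA-\gamma\nabla_v^\star\nabla_v-\gamma)u_1+Du_0-D^\star u_2,
\end{align*}
where $D^\star$ acts on each row of $u_2$. Since $\Gamma$ commutes with $\nabla_v$ and kills functions of $(z,v)$,
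\begin{multline*}
I=\la r_0,D^\star\Gamma r_0\ra-\gamma\la u_1,\Gamma r_0\ra-\la u_2,\nabla_y\Gamma r_0\ra\\
-\la u_1,\Gamma D^\star u_1\ra-2\gamma\la\nabla_vu_1,\Gamma\nabla_vr_0\ra+I_\cA,
\end{multline*}
where $I_\cA=\la\cA u_1,\Gamma u_0\ra+\la u_1,\Gamma\cA u_0\ra$. We expand $\cA$, and use~\eqref{eq:C1} with $(U,k)=(\partial_{v_l}u_1,u_0)$ and~\eqref{eq:C2} with $(U,k)=(u_1,\partial_{v_l}u_0)$. This gives
$$
I_\cA=\sum_{l=1}^d\la\partial_{v_l}u_1,\Gamma(c_l\cdot\Gamma r_0)\ra-\rho\sum_{l=1}^d\la u_1,R'(c_l\,R\,\partial_{v_l}u_0)\ra .
$$
The matrix with columns $c_l$ has norm at most $\kappa$. By~\eqref{eq:spec},
$$
|I_\cA|\le\frac\delta4\|\nabla_vu_1\|\,\|r_0\|+\delta\,\|u_1\|\,\|\nabla_vu_0\| .
$$
Together with~\eqref{eq:spec} and~\eqref{eq:boch}, this yields
\begin{multline}\label{eq:I}
I\ge\frac12\|r_0\|^2-\|r_0\|\Big(\frac\gamma{2\sqrt\rho}\|u_1\|+\sqrt{1+\frac K{4\rho}}\,\|u_2\|+\frac\delta4\|\nabla_vu_1\|\Big)\\
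-\|u_1\|^2-\frac\gamma{\sqrt\rho}\|\nabla_vu_1\|\,\|\nabla_vr_0\|-\delta\,\|u_1\|\,\|\nabla_vu_0\| .
\end{multline}
Bessel's inequality in the variable $w$ gives
$$
\|u_1\|^2+\|u_2\|^2+\|\nabla_vu_1\|^2+\|\nabla_vr_0\|^2\le Y^2,
$$
and $\|\nabla_vu_0\|^2=S^2+\|\nabla_vr_0\|^2$. By Young's inequality, the four terms subtracted in~\eqref{eq:I} are respectively at most
$$
\frac{\|r_0\|^2}4+\Big(\frac{\gamma^2+K}{4\rho}+\frac{17}{16}\Big)Y^2,\qquad Y^2,\qquad\Big(\frac{\gamma^2}{4\rho}+\frac14\Big)Y^2,\qquad\frac{Y^2+\delta^2S^2}2 .
$$
The Gaussian Poincar\'e inequality gives $\|r_0\|^2\ge\|r\|^2-Y^2$. We obtain
\begin{equation}\label{eq:I2}
I\ge\frac14\|r\|^2-4\Lambda Y^2-\frac{\delta^2}2S^2 .
\end{equation}

\medskip\noindent
\textbf{Step 4: conclusion.} We have $2\cH(u,Lu)=2\la r,Lu\ra-\eps I$ and $4\eps\Lambda=2\gamma$. By~\eqref{eq:energy} and~\eqref{eq:I2},
$$
2\cH(u,Lu)\le-\frac\eps4\|r\|^2+\frac{2\kappa}{\sqrt\rho}\|r\|\,S+\frac{\eps\delta^2}2S^2
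\le-\cR(u)+\Big(\frac{8\kappa^2}{\rho\eps}+\frac{\eps\delta^2}2\Big)S^2 .
$$
Since $8\kappa^2/(\rho\eps)=16\eta_0\gamma$, $\eps\delta^2/2\le\eta_0\gamma$ and $\gamma S^2=\cE(Pu)$, this gives~\eqref{eq:D2}.
\end{proof}

\section{A comparison result}\label{sec:comp}

This section only uses Proposition~\ref{prop:diss} and the bound $\eta<1/2$. For $u\in L^2(\mu)$ and $\bu\in L^2(\bmu)$, set
$$
\Psi(u,\bu)=\|Pu-\bu\|^2+2\eta\,\cH(u).
$$
We first treat the evolution between two observations.

\begin{lemma}\label{lem:step}
For all $t\ge0$, $u\in L^2(\mu)$ and $\bu,\phi\in L^2(\bmu)$,
\begin{multline}\label{eq:step}
2\la\phi,Pe^{tL}u-e^{t\bL}Pu\ra+\Psi(e^{tL}u,e^{t\bL}\bu)-\Psi(u,\bu)\\
\le\frac12\big(\|\phi\|^2-\|e^{t\bL^\star}\phi\|^2\big)+2\eta^2\big(\|\bu\|^2-\|e^{t\bL}\bu\|^2\big).
\end{multline}
\end{lemma}

\begin{proof}
Suppose first that $u$, $\bu$ and $\phi$ are in $C_c^\infty$. Let $e=Pu-\bu$, $x^2=\cE(e)$ and $y^2=\eta\cR(u)$, with $x,y\ge0$. Set
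$$
\dot\Psi=2\la e,PLu-\bL\bu\ra+4\eta\,\cH(u,Lu).
$$
We have $PLu-\bL\bu=\bL e+Ju$ and $\cE(Pu)\le2x^2+2\cE(\bu)$. By~\eqref{eq:D1}, \eqref{eq:D2} and $4\eta^2\le1$,
$$
\dot\Psi\le-2x^2+2xy-2y^2+4\eta^2x^2+4\eta^2\cE(\bu)\le-y^2+4\eta^2\cE(\bu).
$$
By~\eqref{eq:D1} again, $2\la\phi,Ju\ra\le y^2+\cE(\phi)$. Adding the two inequalities,
$$
2\la\phi,PLu\ra-2\la\bL^\star\phi,Pu\ra+\dot\Psi\le-\la\bL^\star\phi,\phi\ra-4\eta^2\la\bL\bu,\bu\ra .
$$
Every term is continuous for the graph norms of $L$, $\bL$ and $\bL^\star$. The inequality therefore holds for $u$, $\bu$ and $\phi$ in the respective domains. We apply it to $e^{sL}u$, $e^{s\bL}\bu$ and $e^{(t-s)\bL^\star}\phi$. The left-hand side is then the derivative in $s$ of
$$
2\la e^{(t-s)\bL^\star}\phi,Pe^{sL}u\ra+\Psi(e^{sL}u,e^{s\bL}\bu).
$$
Integrating over $[0,t]$ gives~\eqref{eq:step} on the domains, and then on $L^2$ by density.
\end{proof}

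Fix times $0=t_0\le t_1\le\dots\le t_N$, functions $a_j,b_j\in L^2(\bmu)$ and measurable functions $g_j:E\to[-1,1]$. For a path $\omega$ in $E$, let
$$
\cS(\omega)=\sum_{0\le i<j\le N}a_i(\omega_{t_i})\Big(\prod_{i<k<j}g_k(\omega_{t_k})\Big)b_j(\omega_{t_j}).
$$
With $s_j=t_j-t_{j-1}$, we define functions $h_j$, $h_j^+$ and $h_j^-$ by $h_N=h_N^+=h_0^-=0$ and
\begin{gather*}
h_{j-1}=e^{s_jL}(b_j+g_jh_j),\qquad h^+_{j-1}=e^{s_j\bL}(b_j+g_jh^+_j),\\
h^-_j=e^{s_j\bL^\star}(a_{j-1}+g_{j-1}h^-_{j-1}).
\end{gather*}
By the Markov property, $\EE\,\cS(Z)=\sum_i\la a_i,h_i\ra$ and $\EE\,\cS(\xi)=\sum_i\la a_i,h_i^+\ra$. The energies dissipated by the effective dynamics are
$$
\cD_+=\sum_{j=1}^N\big(\|b_j+g_jh_j^+\|^2-\|h_{j-1}^+\|^2\big),\qquad
\cD_-=\sum_{j=0}^{N-1}\big(\|a_j+g_jh_j^-\|^2-\|h_{j+1}^-\|^2\big).
$$
Both are nonnegative, and both are defined in terms of $\xi$ alone.

\begin{proposition}\label{prop:comp}
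We have
$$
\big|\EE\,\cS(Z)-\EE\,\cS(\xi)\big|\le\eta\sqrt{\cD_+\cD_-}\qquad\text{and}\qquad\|Qh_0\|^2\le2\eta\,\cD_+ .
$$
\end{proposition}

\begin{proof}
Let $u_j=b_j+g_jh_j$, $\bu_j=b_j+g_jh_j^+$, $\phi_j=a_j+g_jh_j^-$ and $e_j=Ph_j-h_j^+$. Since $Pu_j-\bu_j=g_je_j$, the error made at step $j$ is
$$
d_j:=Pe^{s_jL}u_j-e^{s_j\bL}Pu_j=e_{j-1}-e^{s_j\bL}(g_je_j).
$$
Hence
$$
\la\phi_{j-1},d_j\ra=\la\phi_{j-1},e_{j-1}\ra-\la g_jh_j^-,e_j\ra=\la\phi_{j-1},e_{j-1}\ra-\la\phi_j,e_j\ra+\la a_j,e_j\ra .
$$
As $\phi_0=a_0$ and $e_N=0$, summing over $j$ gives
$$
\sum_{j=1}^N\la\phi_{j-1},d_j\ra=\sum_{j=0}^{N-1}\la a_j,e_j\ra=\EE\,\cS(Z)-\EE\,\cS(\xi).
$$
By~\eqref{eq:D0}, $\Psi(u_j,\bu_j)\le\Psi(h_j,h_j^+)$, and $\Psi(h_N,h_N^+)=0$. Given $\lambda\in\R$, we apply Lemma~\ref{lem:step} to $(u_j,\bu_j,\lambda\phi_{j-1})$ with $t=s_j$, and sum over $j$. We get
$$
2\lambda\big(\EE\,\cS(Z)-\EE\,\cS(\xi)\big)+\Psi(h_0,h_0^+)\le\frac{\lambda^2}2\cD_-+2\eta^2\cD_+ .
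$$
Since $\Psi(h_0,h_0^+)\ge\eta\|Qh_0\|^2$, optimizing in $\lambda$ gives the first claim, and $\lambda=0$ gives the second.
\end{proof}

\section{Proof of Theorems~\ref{th:path} and~\ref{th:rel}}\label{sec:proof}

It remains to choose $\cS$ and to bound $\cD_\pm$. Since $h_N^+=0$,
\begin{equation}\label{eq:Dplus}
\cD_+=\sum_{j=1}^N\big(\|b_j+g_jh_j^+\|^2-\|h_j^+\|^2\big)-\|h_0^+\|^2 .
\end{equation}
The quantity $\cD_-$ is the analogue of $\cD_+$ for the time reversal of $\xi$, with the roles of $a$ and $b$ exchanged. The bounds on $\cD_+$ below only use that $\xi$ is a stationary Markov process, so they carry over to $\cD_-$.

\begin{proof}[Proof of Theorem~\ref{th:path}]
Take $a_0=P\phi$, $b_N=\psi$, and all other $a_j$ and $b_j$ equal to zero. By~\eqref{eq:Dplus}, $\cD_+\le\|\psi\|^2$, and likewise $\cD_-\le\|P\phi\|^2$. The second expectation in~\eqref{eq:path} is $\EE\,\cS(\xi)$. The first one is $\la\phi,h_0\ra=\EE\,\cS(Z)+\la Q\phi,Qh_0\ra$. We conclude with Proposition~\ref{prop:comp}.
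\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rel}]
Let $m=\bmu(\Omega)$.

\medskip\noindent
\textbf{(a)} Take $t_j=jt/N$ and $a_0=b_N=g_j=\one_\Omega$, the other $a_j$ and $b_j$ being zero. Then $\EE\,\cS(Z)=m(1-\pi_N)$, where $\pi_N$ is the probability under $\PP_\Omega$ that $Z_{t_j}\notin\Omega$ for some $j$. Likewise $\la\one_\Omega,h_0^+\ra=\EE\,\cS(\xi)=m(1-\bar\pi_N)$. By~\eqref{eq:Dplus} and the Cauchy--Schwarz inequality,
$$
\cD_+\le m-\|h_0^+\|^2\le m-m(1-\bar\pi_N)^2\le2m\bar\pi_N,
$$
and the same bound holds for $\cD_-$. Thus $|\pi_N-\bar\pi_N|\le2\eta\bar\pi_N$. As $\Omega$ is closed, $\pi_N\to\PP_\Omega(\tau<t)$ when $N=2^k\to\infty$, and likewise for $\bar\pi_N$.

\medskip\noindent
\textbf{(b)} Fix $\alpha>0$ and a time step $\Delta>0$. Take $t_j=j\Delta$, $a_j=b_j=\one_\Omega$ and $g_j=e^{-\alpha\Delta}\one_\Omega$. Since $h_j^+\ge0$, the $j$-th term in~\eqref{eq:Dplus} is at most $m+2\la\one_\Omega,h_j^+\ra$. Hence $\cD_\pm\le Nm+2\,\EE\,\cS(\xi)$. Let $\tau^\Delta$ be the first multiple of $\Delta$ at which $Z$ is outside $\Omega$. By stationarity,
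$$
\frac{\EE\,\cS(Z)}{Nm}=\sum_{l=1}^N\frac{N+1-l}N\,e^{-\alpha(l-1)\Delta}\,\PP_\Omega(\tau^\Delta>l\Delta).
$$
As $N\to\infty$, this converges to $s_\Delta=\sum_{l\ge1}e^{-\alpha(l-1)\Delta}\PP_\Omega(\tau^\Delta>l\Delta)$. Proposition~\ref{prop:comp} thus gives $|s_\Delta-\bar s_\Delta|\le\eta(1+2\bar s_\Delta)$. We multiply by $\Delta$ and let $\Delta=2^{-k}\to0$. Since $\Omega$ is closed, $\tau^\Delta$ decreases to $\tau$, and dominated convergence yields
$$
\EE_\Omega\int_0^\tau e^{-\alpha t}dt\ \approx\ \EE_\Omega\int_0^{\bar\tau}e^{-\alpha t}dt .
$$
We conclude by monotone convergence as $\alpha\to0$.

\medskip\noindent
\textbf{(c)} Take $t_j=jT/N$, $a_j=\one_A$, $b_j=\one_B$ and $g_j=1-\one_{A\cup B}$. Write the successive visits to $A\cup B$ at the times $t_j$ as a word in the letters $A$ and $B$. Then $\cS$ counts the occurrences of $AB$ in this word. Moreover, $h_j^+$ is the conditional probability, given $\xi_{t_j}$, that there is a letter after time $t_j$ and that the first one is $B$. Therefore
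$$
\|b_j+g_jh_j^+\|^2-\|h_j^+\|^2\le\int_B\big(1-(h_j^+)^2\big)\,d\bmu\le2\int_B(1-h_j^+)\,d\bmu .
$$
The last integral is the probability that a maximal block of letters $B$ ends at time $t_j$. There are at most $\cS+1$ such blocks, and the same is true for the letter $A$. Hence $\cD_\pm\le2(\EE\,\cS(\xi)+1)$ and
$$
\big|\EE\,\cS(Z)-\EE\,\cS(\xi)\big|\le2\eta\,\big(\EE\,\cS(\xi)+1\big).
$$
As $A$ and $B$ are open, $\cS(Z)$ increases to $\cN_T$ when $N=2^k\to\infty$. We obtain
$$
(1-2\eta)\,\EE\,\bar\cN_T-2\eta\le\EE\,\cN_T\le(1+2\eta)\,\EE\,\bar\cN_T+2\eta .
$$
It remains to divide by $T$ and to let $T\to\infty$.

\medskip\noindent
\textbf{(d)} By stationarity, we may assume $0=t_0\le\dots\le t_N$. Take $a_j=b_j=\phi_j$ and $g_j=1$. The two sides of (d) are $x=\sum_j\|\phi_j\|^2+2\,\EE\,\cS(Z)$ and $\bar x=\sum_j\|\phi_j\|^2+2\,\EE\,\cS(\xi)$. By~\eqref{eq:Dplus}, $\cD_+=\bar x-\|\phi_0+h_0^+\|^2\le\bar x$, and likewise $\cD_-\le\bar x$. Thus $|x-\bar x|\le2\eta\bar x$.
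\end{proof}

\section{Application to averaging, and optimality}\label{sec:appl}

\subsection{An averaging result on all time scales}

Consider, as in~\cite[Section~7]{LLO17}, the slow-fast system in $\R^d\times\R^{n-d}$
\begin{equation}\label{eq:sf}
\left\{
\begin{aligned}
dz_t&=-\nabla_zV(z_t,y_t)\,dt+\sqrt{2\beta^{-1}}\,dW_t,\\
dy_t&=-\eps^{-1}\nabla_yV(z_t,y_t)\,dt+\sqrt{2(\beta\eps)^{-1}}\,dW'_t,
\end{aligned}
\right.
\end{equation}
where $\eps>0$ is now a time scale ratio. The averaged equation is $d\xi_t=-\nabla F(\xi_t)\,dt+\sqrt{2\beta^{-1}}\,dB_t$.

\begin{corollary}
Assume {\rm[H1]} for $\theta(z,y)=z$, and $\int|\nabla_y\nabla_zV|^2d\nu_z\le\kappa^2$ for all $z$. Then Theorem~\ref{th:path}, Corollary~\ref{cor:tube} and Theorem~\ref{th:rel} hold for the process $Z_t=z_t$ of~\eqref{eq:sf}, with $\eta=\eps\beta^2\kappa^2/\rho^2$, as soon as this number is less than $1/2$.
\end{corollary}

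\begin{proof}
The process $(z_t,\sqrt\eps\,y_t)$ solves~\eqref{eq:over} with the potential $V(z,y/\sqrt\eps)$. This change of variables leaves $F$ and the conditional covariance of $f$ unchanged, and replaces $\rho$ by $\rho/\eps$ in [H1]. Hence~\eqref{eq:H2} holds with the stated value of $\eta$.
\end{proof}

Uniform in time averaging is known for time marginals of much more general systems, under a stability~\cite{CDGOS22} or a mixing~\cite{XZ26} assumption on the averaged dynamics which enters the constants. For the gradient system~\eqref{eq:sf}, the corollary needs no such assumption and applies to path statistics.

\subsection{Optimality}\label{sec:opt}

Take $\beta=1$, $n=2$, $\theta(z,y)=z$ and
$$
V(z,y)=\frac\rho2\big(z^2+(y-\delta z)^2\big).
$$
Then $F'(z)=\rho z$, [H1] holds with constant $\rho$, $\kappa=\rho\delta$ and $K=0$. Let $C(t)=\rho\,\EE[z_0z_t]$, and let $\bar C(t)$ be the same correlation for the effective dynamics. Theorem~\ref{th:path} with $\phi=\psi=\sqrt\rho\,z$ gives $\sup_t|C-\bar C|\le\eta$. This is sharp up to a universal constant, for every friction.

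\begin{proposition}
For all $\rho>0$ and $\gamma>0$, and with $\eta$ given by~\eqref{eq:eta_intro},
$$
\liminf_{\delta\to0}\frac1\eta\,\sup_{t\ge0}|C(t)-\bar C(t)|\ \ge\ \frac18\ \text{ in {\rm(O)}},\qquad\ge\ \frac1{1700}\ \text{ in {\rm(L)}}.
$$
\end{proposition}

\begin{proof}
Let $H=\nabla^2V$ and $\operatorname{Re}s>0$. Set $\sigma=s$ in (O) and $\sigma=s^2+\gamma s$ in (L). The equations being linear, the Laplace transform of the correlation matrix of the positions is $s^{-1}\big(H^{-1}-(\sigma+H)^{-1}\big)$. We have $(H^{-1})_{11}=1/\rho$ and
$$
\big((\sigma+H)^{-1}\big)_{11}=\Big(\sigma+\rho+\frac{\rho\delta^2\sigma}{\sigma+\rho}\Big)^{-1},
$$
and the effective dynamics corresponds to $\delta=0$. Therefore
$$
\sup_{t\ge0}|C-\bar C|\ge\operatorname{Re}s\,\Big|\int_0^\infty e^{-st}(C-\bar C)\,dt\Big|=\delta^2\,\operatorname{Re}s\,\frac{\rho^2|\sigma/s|}{|\sigma+\rho|^3}+O(\delta^4).
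$$
In (O), the choice $s=\rho$ makes the leading term equal to $\delta^2/8$. In (L) with $\gamma\ge\sqrt\rho$, take $s=\rho/\gamma$. Then $\rho\le\sigma\le2\rho$, and the leading term is at least $\delta^2/27$. In (L) with $\gamma\le\sqrt\rho$, take $s=\gamma+\ii\sqrt\rho$. Then $|\sigma/s|\ge\sqrt\rho$ and $|\sigma+\rho|=|2\gamma^2+3\ii\gamma\sqrt\rho|\le\sqrt{13}\,\gamma\sqrt\rho$, so the leading term is at least $\delta^2\rho/(47\gamma^2)$. In both cases, it is at least $\delta^2(1+\rho/\gamma^2)/100=\eta/1700$.
\end{proof}

\begin{remark}
In~\cite{LLO17}, the cross derivatives are only bounded in $L^2(\nu)$, whereas [H2] requires a bound on every level set. The Eyring--Kramers formula~\cite{BEGK04} explains why an average over $z$ cannot control rates. In (O), let $V(z,y)=U(z)+\frac c2(y-h(z))^2$, where $U$ is a double well with its barrier at $0$ and $c\ge\lambda:=-U''(0)>0$. Then~\eqref{eq:H2} holds with $\eta=\sup|h'|^2$, for all $\beta$. For the transition between the two wells, the formula gives
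$$
\lim_{\beta\to\infty}\frac{\bar k_{AB}}{k_{AB}}=\frac\lambda\omega=1+h'(0)^2\frac c{c+\omega}\ge1+\frac{h'(0)^2}2,
$$
where $-\omega$ is the negative eigenvalue of $\nabla^2V$ at the saddle point. If $|h'|$ is maximal at $0$, the relative error on the rate is thus of order $\eta$, even at vanishing temperature. If moreover $h'$ is supported near $0$, the $L^2(\nu)$ norm of the cross derivative is exponentially small in $\beta$, while the effective rate is wrong by a factor which is large with $h'(0)$.
\end{remark}

\end{document}
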